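\documentclass[12pt]{iopart}
\begin{document}
\title[Seven properties]{Flavour mixing and mass matrices from seven anticommuting properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With five anticommuting property coordinates no vacuum of the Higgs superfield, selfdual or not, gives an acceptable tree-level spectrum: light neutrinos force a quark of charge $-4/3$ below about 1.53 times the charm mass. A sixth coordinate does not allow the exotic states to decouple. We prove that with seven coordinates a {\em single} Higgs superfield can produce exactly three light generations of weak doublets, with any nondegenerate masses and, to any accuracy, any quark and lepton mixing matrices, while every other fermion is as heavy as desired.
\end{abstract}

\maketitle

\section{Generations from anticommuting coordinates}

The standard model takes the number of generations from experiment and gives each entry of each mass matrix its own coupling. Anticommuting internal coordinates suggest an alternative, because a function of them has finitely many components and the same quantum numbers recur among these. The idea goes back to Casalbuoni and Gatto \cite{CG}, and models with five coordinates were built by Delbourgo, Jarvis and Warner \cite{DJW}. In Delbourgo's later scheme \cite{RD1,RD2} all fermions sit in one anti-selfdual superfield $\Psi$ and all masses come from its coupling to one Higgs superfield.

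The mass matrices for five coordinates and nine expectation values were derived in \cite{RD2}. A trial choice gave roughly the right quark masses, but left the leptons unfitted and made the $b$ quark mostly a weak singlet. It was suggested there that eighteen expectation values, obtained by dropping the duality constraint on the Higgs field, might do better. A subsequent study \cite{RD3} treated two and three coordinates and left the case of five open. The scheme is also developed in Stack's thesis \cite{PS}, which we know only from its abstract. A variant with left and right copies of the leptonic coordinates \cite{RD4} has four lepton generations and again has isotriplet quarks; it uses different duality rules and is not the model studied here. In another direction, He \cite{He} used gauge-neutral Grassmann variables to count three families and obtained acceptable mass matrices. His model needs several superfields, with gauge representations assigned by hand, and independent Yukawa constants.

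We keep the one fermion superfield, the duality rule and the one Yukawa coupling of \cite{RD2}, and allow $r$ further coordinates which are colour and isospin singlets. We ask how many are needed. For $r=0$ we prove a sharp mass inequality which excludes the whole eighteen-parameter family. For $r=1$ we show that three light quark doublets always come with an exotic coloured fermion near the scale of isospin breaking. For $r=2$ we construct vacua which reproduce all twelve masses and both mixing matrices, CP phases included, and make everything else heavy. As in \cite{RD2}, we work at tree level and treat the expectation values as free parameters. The light states result from a tuned cancellation, in the manner of doublet--triplet splitting in SU(5) \cite{DG}.

Section 2 expresses the Yukawa coupling as one operator. Section 3 deals with five and six coordinates. In section 4 we find a seven-coordinate background with precisely three massless generations, and in section 5 we give them their masses and mixings. Component calculations are collected in an appendix.

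\section{Superfields and their mass operator}

The first five coordinates carry the charges and fermion numbers
$$Q(\zeta^0,\ldots,\zeta^4)=(0,1/3,1/3,1/3,-1),$$
$$F(\zeta^0,\ldots,\zeta^4)=(1,-1/3,-1/3,-1/3,1).$$
Colour acts on $\zeta^{1,2,3}$, the pair $(\zeta^0,\zeta^4)$ is a doublet of weak isospin $T$, and $Y=Q-T_3$. Put $n_\mu=\bar\zeta_\mu\zeta^\mu$ (no sum), $n_A=\prod_{\mu\in A}n_\mu$ and
$$e_0=1,\quad e_1=n_1+n_2+n_3,\quad e_2=n_1n_2+n_2n_3+n_3n_1,\quad e_3=n_1n_2n_3.$$
The Berezin integral of the product of all the $n_\mu$ is 1. Conjugation $\dagger$ is antilinear, exchanges $\zeta$ with $\bar\zeta$ and reverses products. We write $q$ for the number of $\zeta$ minus the number of $\bar\zeta$ in a monomial. Declaring the monomials orthonormal defines a U$(5+r)$-invariant scalar product $\langle\,,\rangle$.

Up to sign every monomial is $u\,n_A$, where the {\em core} $u$ is a product of $k$ generators with distinct labels and $A$ is a subset of the remaining labels. Let $A'$ be the complement of $A$ among those remaining labels. For odd $k$ define
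\begin{equation}\label{dual}
\Delta(u\,n_A)=(-1)^{(k+1)/2}\,u\,n_{A'},\qquad P=(1+\Delta)/2 .
\end{equation}
Then $P$ is an orthogonal projector. Its range ${\cal W}$ is the space of fermion states. For $r=0$ the condition $\Delta f=f$ is the anti-selfduality of \cite{RD2}, and we use the same formula for every $r$. Each state is labelled by the polynomial which carries its quantum numbers.

If $u$ has $p$ barred factors, $u^\dagger u$ is $(-1)^p$ times the product of the corresponding $n_\mu$, and $k=q+2p$. Hence, for odd $f$ of definite $q$,
\begin{equation}\label{form}
S\int f^\dagger g=\langle\Delta f,g\rangle,\qquad S=(-1)^{(q+1)/2}.
\end{equation}
In particular $\Delta$ commutes with U$(5+r)$.

Expand $\Psi=\sum f_i\psi_i$ in an orthonormal basis of ${\cal W}$, with conjugate polynomials multiplying charge conjugate fields. Up to an overall sign the adjoint prescribed in \cite{RD2} is $\bar\Psi=\sum S_i\bar\psi_if_i^\dagger$. By (\ref{form}) the kinetic term is canonical. Writing $\Phi$ for the Higgs expectation value, with the coupling absorbed, we have
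$$\int\bar\Psi\Phi\Psi=\sum_{ij}\langle f_i,\Phi f_j\rangle\,\bar\psi_i\psi_j .$$
The term $(i,j)$ and its charge conjugate add up to $(S_i+S_j)\bar\psi_i\psi_j\int f_i^\dagger\Phi f_j$, so the parts of $\Phi$ with $q\equiv2$ mod 4 drop out.

By a {\em vacuum} we therefore mean any even, hermitian, colour singlet polynomial $\Phi$ with $Q=0$ and $q\equiv0$ mod 4. No duality is imposed on it. Its mass operator on ${\cal W}$ is
\begin{equation}\label{M}
M(\Phi)f=P(\Phi f).
\end{equation}
Equation (\ref{form}) gives $M(\Phi^\dagger)=M(\Phi)^\dagger$, so this operator is hermitian. The masses are the moduli of its eigenvalues. A bare mass or additional Higgs superfields would only add to $\Phi$, and so are already covered.

\section{Exotic states with five or six properties}

For $r=0$ the general vacuum has sixteen real and two complex values:
\begin{eqnarray}
\Phi&=&\sum_{k=0}^3(a_k+b_kn_0+c_kn_4+d_kn_0n_4)e_k\nonumber\\
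&&+\,[(h+h'n_0)\zeta^1\zeta^2\zeta^3\zeta^4+{\rm h.c.}].\label{five}
\end{eqnarray}
It conserves $F$. There are four neutrinos $N$ with $F=1$. Among the colour triplets with $F=1/3$ there are four quarks $U$ of charge $2/3$ and two quarks $X$ of charge $-4/3$. In the bases listed in the appendix, (\ref{M}) gives
$$2M(N)=\left(\begin{array}{cccc}
2a_0-c_3&c_0-a_3&\sqrt3(a_1-c_2)&\sqrt3(c_1-a_2)\\
c_0-a_3&2a_0&-\sqrt3a_2&\sqrt3a_1\\
\sqrt3(a_1-c_2)&-\sqrt3a_2&2(a_0-c_1)&c_0-2a_1\\
\sqrt3(c_1-a_2)&\sqrt3a_1&c_0-2a_1&2a_0\end{array}\right),$$
$$2M(U)=\left(\begin{array}{cccc}
2a_0+c_1&c_0+a_1&h&0\\
c_0+a_1&2a_0&0&0\\
h^*&0&2a_0+a_2&2a_1\\
0&0&2a_1&2a_0\end{array}\right),$$
and $M(X)$ is the lower right $2\times2$ block of $M(U)$.

\medskip\noindent{\bf Theorem 1.} {\em For $r=0$, suppose two $U$ masses are at most $m_c$ and three neutrino masses are at most $m_\nu$. Then the lighter $X$ quark obeys}
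\begin{equation}\label{bound}
m_X^2\le m_c^2+\frac43(m_c+m_\nu)^2 ,
\end{equation}
{\em and this bound cannot be lowered.}

\medskip\noindent{\em Proof.} The three light neutrinos span a space which meets the plane of $N_2,N_4$ in a nonzero vector. So the block of $M(N)$ on that plane has an eigenvalue of modulus at most $m_\nu$. Its eigenvalues are $a_0\pm\sqrt3a_1/2$, whence
\begin{equation}\label{a1}
|a_1|\le2(|a_0|+m_\nu)/\sqrt3 .
\end{equation}
The plane of the two light $U$ quarks contains a unit vector $z$ with $z_1=0$. The last three rows of $M(U)z$ give
$$m_c^2\ge a_0^2|z_2|^2+m_X^2(|z_3|^2+|z_4|^2).$$
Thus either $m_X\le m_c$ or $|a_0|\le m_c$. The last column of $M(X)$ shows that $m_X^2\le a_0^2+a_1^2$, so in the second case (\ref{a1}) yields (\ref{bound}). Vacua approaching equality are given in the appendix.\medskip

Neglecting $m_\nu$ we have $m_X\le\sqrt{7/3}\,m_c$, which is about 2 GeV. Such a quark would add $16/3$ to the ratio $R$ in $e^+e^-$ annihilation, more than doubling it below the bottom threshold. The $X$ quarks cannot simply be deleted, since they share isotriplets with $U_{3,4}$. Neither nine nor eighteen expectation values can therefore fit the data.

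With five coordinates only $U_{1,2}$ belong to doublets. A sixth coordinate supplies enough doublets, but leaves another obstruction. Split the vacuum as $\Phi=\Phi_s+\Phi_b$, where $\Phi_s$ is its isosinglet part, and measure the breaking by the operator norm $v=\|M(\Phi_b)\|$.

\medskip\noindent{\bf Theorem 2.} {\em Let $r=1$, with $\zeta^5$ of any charge $Q_5$. Suppose three quarks of charge $2/3$ and of one colour have masses at most $m_t$. Suppose also that every unit vector in their span has a $T_3=1/2$ component of norm at least $\kappa>0$. Then there is a coloured fermion, either an octet or a state of charge $5/3$ or $-4/3$, of mass at most $v+(m_t+v)/\kappa$.}

\medskip\noindent{\em Proof.} Put $m'=(m_t+v)/\kappa$. Let ${\cal R}\subset{\cal W}$ consist of the states with the given colour weight, $Q=2/3$ and $T_3=1/2$. Since $M(\Phi_s)$ commutes with $T_3$, projecting the three quarks gives a three-dimensional subspace of ${\cal R}$ on which
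\begin{equation}\label{small}
\|M(\Phi_s)f\|\le m'\|f\| .
\end{equation}
Restoring $\Phi_b$ moves the eigenvalues of given colour and charge by at most $v$. So it suffices to find an exotic eigenvector of $M(\Phi_s)$ of mass at most $m'$.

The colour singlets are the $e_k$, $\epsilon=\zeta^1\zeta^2\zeta^3$ and $\epsilon^\dagger$. The isosinglets are $1$, $n_0+n_4$, $n_0n_4$, $\zeta^0\zeta^4$ and its conjugate. Since $q\equiv0$ mod 4, $\Phi_s$ is a polynomial $\Phi_n$ in the $n_\mu$, plus possibly the following extra terms and their conjugates:
\begin{center}
\begin{tabular}{ll}
$\epsilon\,\zeta^5\times\{1,\ n_0+n_4,\ n_0n_4\}$ & if $Q_5=-1$,\\
$\epsilon\,\zeta^0\zeta^4\bar\zeta_5$ & if $Q_5=0$,\\
$\epsilon\,\bar\zeta_0\bar\zeta_4\bar\zeta_5$ & if $Q_5=2$.
\end{tabular}
\end{center}
Let $\rho_\mu$ be the substitution $\zeta^\mu\to\bar\zeta_\mu$, $\bar\zeta_\mu\to-\zeta^\mu$ on one label. It is unitary, fixes $n_\mu$ and commutes with $\Delta$.

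If $Q_5\ne0,2$, the labels 0 and 4 enter $\Phi_s$ only through $n_0$ and $n_4$. Thus $M(\Phi_s)$ commutes with $\rho_4$, and the light eigenvector guaranteed by (\ref{small}) may be chosen to have a definite unpaired weak factor, $\bar\zeta_4$ or $\zeta^0$. Apply $\rho_4$ in the first case and $\rho_4T_-$ in the second. The result has the same eigenvalue and has charge $-4/3$ or $5/3$.

If $Q_5=0$, the cores in ${\cal R}$ are, up to a permutation of colours,
$$\zeta^0\zeta^2\zeta^3,\qquad\bar\zeta_1\bar\zeta_4\zeta^5,\qquad\bar\zeta_1\bar\zeta_4\bar\zeta_5 .$$
The extra term annihilates every monomial with these cores except $\bar\zeta_1\bar\zeta_4\zeta^5$ itself. Together with its adjoint it therefore has rank at most two on ${\cal R}$. If $Q_5=2$, only the first core occurs and the extra terms annihilate it. In both cases some nonzero vector obeying (\ref{small}) is unaffected by the extra terms. So $M(\Phi_n)$ has an eigenvector in ${\cal R}$ of mass at most $m'$, which may be chosen with a definite core.

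Now apply $\rho_3$ for the first core, which gives an octet state, or $\rho_4$ for the other two, which gives charge $-4/3$. The new core contains $\zeta^2\bar\zeta_3$ or $\bar\zeta_1\zeta^4$, and so is annihilated by the relevant extra term and by its conjugate. This is the required eigenvector of $M(\Phi_s)$.

\section{Seven properties and three massless generations}

From now on $r=2$, and $\zeta^5,\zeta^6$ have $Q=0$, $F=1$. Write $I=\{0,1,2,3,4\}$ and $\Omega=\zeta^0\zeta^1\zeta^2\zeta^3\zeta^4$. We start from the dimensionless vacuum
\begin{equation}\label{phi0}
\Phi_0=1+2(\omega+\omega^\dagger),\qquad\omega=\Omega\,\bar\zeta_5 .
\end{equation}
Here $\omega$ is an SU(5) singlet with $F=0$ and $q=4$. The constant gives every fermion unit mass. The term in $\omega$ acts only on SU(5) representations which occur in an ordinary family or its conjugate, so it can cancel their masses without touching the exotic ones.

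To see this, note that the odd monomials not annihilated by $\omega$ are $b=\bar\zeta_B\,g$. Here $\bar\zeta_B$ is the product of the $\bar\zeta_\mu$ over a set $B\subset I$, and $g$ is a monomial in $\zeta^5,\zeta^6,\bar\zeta_6$. Let $B^c=I\setminus B$. Up to sign, the parts of $b,\ \Delta b,\ \omega b,\ \Delta\omega b$ which involve the first five coordinates are
\begin{equation}\label{parts}
\bar\zeta_B,\qquad\bar\zeta_B\,n_{B^c},\qquad\zeta^{B^c}n_B,\qquad\zeta^{B^c}.
\end{equation}
For $1\le|B|\le4$ these are all different, so the vectors $y_b=\sqrt2Pb$ and $x_b=\sqrt2P\omega b$ are orthonormal. Multiplication by $\omega$ is the operator $\sum_b|\omega b\rangle\langle b|$, and therefore
\begin{equation}\label{M0}
M(\Phi_0)=1+\sum_{b:\,1\le|B|\le4}\Big(|x_b\rangle\langle y_b|+|y_b\rangle\langle x_b|\Big)+K .
\end{equation}
The remainder $K$ comes from $B=\emptyset$ and $B=I$. Let ${\cal W}_1$ consist of the states in which the first five coordinates appear as $1$ or $n_I$, and ${\cal W}_2$ of those in which they appear as $\Omega$ or $\Omega^\dagger$. Then $K$ maps each of these spaces into the other and vanishes on all states orthogonal to both.

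Outside ${\cal W}_1\oplus{\cal W}_2$ the only masses are thus 0, 1 and 2, and the normalized zero modes are $P(1-\omega)b$. Those with $|B|$ odd are the conjugates of those with $|B|$ even. The latter are
\begin{equation}\label{modes}
\psi^B_a=P(1-\omega)\bar\zeta_B\,g_a,\qquad(g_1,g_2,g_3,g_4)=(\zeta^5,\ \zeta^6,\ \zeta^5n_6,\ \bar\zeta_6).
\end{equation}
Their types are shown in the table, where $i,j$ are colours. The polynomial $\sigma_B$ is the sum of the distinct colour permutations of $n_B$, and $S_B$ is the sign $S$ for $a=1,2,3$.
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|}\hline
type&$B$&$Q$&$Y$&$\sigma_B$&$\sigma_{B^c}$&$S_B$\\ \hline\hline
$U$&$\{i,4\}$&$2/3$&$1/6$&$e_1n_4$&$e_2n_0$&$+$\\
$D$&$\{0,i\}$&$-1/3$&$1/6$&$e_1n_0$&$e_2n_4$&$+$\\
$N$&$\{1,2,3,4\}$&$0$&$-1/2$&$e_3n_4$&$n_0$&$-$\\
$L$&$\{0,1,2,3\}$&$-1$&$-1/2$&$e_3n_0$&$n_4$&$-$\\ \hline
isosinglet&$\{i,j\}$&$-2/3$&$-2/3$&$e_2$&$e_1n_0n_4$&$+$\\
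isosinglet&$\{0,4\}$&$1$&$1$&$n_0n_4$&$e_3$&$+$\\
isosinglet&$\{0,i,j,4\}$&$1/3$&$1/3$&$e_2n_0n_4$&$e_1$&$-$\\ \hline
\end{tabular}
\end{center}
For $a=1,2,3$ the doublets $(U,D)$ and $(N,L)$ have the standard values $F=1/3$ and $F=1$. These will be the three generations. The modes with $a=4$ have $F$ lower by two units and cannot mix with them. We must give mass to these fourth doublets and to all isosinglet zero modes.

Consider the perturbations
\begin{equation}\label{pert}
\delta\Phi=\sum_{\emptyset\ne C\subset I}n_C\,\chi_C,
\end{equation}
where $\chi_C$ is unchanged when the colours in $C$ are permuted and has the form
$$\chi=\alpha+\beta_5n_5+\beta_6n_6+\gamma\bar\zeta_5\zeta^6+\gamma^*\bar\zeta_6\zeta^5+\lambda n_5n_6 ,$$
with only $\gamma$ complex. They conserve colour, $Q$, $T_3$ and $F$. Let unprimed coefficients belong to $\chi_{B^c}$ and primed ones to $\chi_B$. We show in the appendix that, for $a,a'=1,2,3$,
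\begin{equation}\label{first}
\langle\psi^B_a,\delta\Phi\,\psi^B_{a'}\rangle=\frac{S_B}4\left(\begin{array}{ccc}
\beta_6&-\gamma^*&\alpha+\beta_5'\\
-\gamma&\beta_5-\alpha'&\gamma'\\
\alpha+\beta_5'&\gamma'^*&\lambda'\end{array}\right)_{aa'},
\end{equation}
while
\begin{equation}\label{four}
\langle\psi^B_4,\delta\Phi\,\psi^B_4\rangle=\langle\psi^B_2,\delta\Phi\,\psi^B_2\rangle .
\end{equation}
The fourteen polynomials $\sigma$ in the table are distinct, so each row has its own parameters. Equation (\ref{four}) means that the fourth doublets cannot be separated from the others at first order. They do separate at second order.

\medskip\noindent{\bf Lemma.} {\em Arbitrarily close to $\Phi_0$ there are isosinglet vacua $\Phi_*$ whose only massless states are three quark doublets with $F=1/3$, three lepton doublets with $F=1$, and their conjugates. These states tend to the $\psi^B_{1,2,3}$ as $\Phi_*\to\Phi_0$.}

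\medskip\noindent{\em Proof.} Restrict (\ref{pert}) to real $\gamma$ and to expressions symmetric in $n_0,n_4$. Then $\delta\Phi$ is an isosinglet and $M=M(\Phi_0+\delta\Phi)$ is real and symmetric. It splits into sectors labelled by colour, isospin, $Y$ and $F$; we treat all the gauge singlets as one sector. A sector without zero modes at $\Phi_0$ has none nearby.

In the sectors which contain the modes (\ref{modes}), denote those modes by 0 and their orthogonal complement by 1, and form
$$E(\delta\Phi)=M_{00}-M_{01}M_{11}^{-1}M_{10}.$$
This matrix is analytic near $\delta\Phi=0$. The kernel of $M$ in the sector consists of the vectors $(z,-M_{11}^{-1}M_{10}z)$ with $Ez=0$.

For the wanted quark and lepton doublets we obtain two real symmetric $3\times3$ matrices $E_Q$ and $E_L$. By (\ref{first}) the differential of $(E_Q,E_L)$ at the origin is onto. The twelve equations $E_Q=E_L=0$ therefore define, near the origin, a connected real analytic manifold ${\cal Z}$. Its tangent space at the origin consists of the perturbations for which (\ref{first}) vanishes on the doublets. On ${\cal Z}$ the three generations are exactly massless and have the stated limit.

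The determinant of each remaining sector is analytic on ${\cal Z}$. Finitely many nonzero analytic functions are simultaneously nonzero on a dense set. It is thus enough to show that none of these determinants vanishes identically.

(i) {\em Charged isosinglets.} For such a $B$ take $\beta_5=\beta_6=\lambda'=1$ and all other coefficients zero. This direction is tangent to ${\cal Z}$. Along a curve in ${\cal Z}$ with this tangent and parameter $t$, equations (\ref{first}) and (\ref{four}) make $E$ equal to $tS_B/4$ times the identity, up to $O(t^2)$, for all four modes.

(ii) {\em Gauge singlets.} The operator $M(n_I)$ acts only on ${\cal W}_1$, so $\delta\Phi=t\,n_I$ lies in ${\cal Z}$. It sends $Pg$ to $P(n_Ig)/2$ for any odd polynomial $g$ in the two new coordinates, and hence is invertible on ${\cal W}_1$. By (\ref{M0}) the ${\cal W}_2$--${\cal W}_2$ block of $M$ is the identity. So the determinant on ${\cal W}_1\oplus{\cal W}_2$ is a polynomial in $t$ whose leading coefficient is $\det M(n_I)|_{{\cal W}_1}\ne0$. The other gauge singlets have unit mass.

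(iii) {\em Fourth doublets.} Take
$$\Phi_1=e_1\tau,\qquad\tau=\bar\zeta_5\zeta^6+\bar\zeta_6\zeta^5 .$$
The polynomial $e_1$ does not occur in the doublet rows of the table, so there is a curve $\delta\Phi=t\Phi_1+t^2\Phi_2+\cdots$ in ${\cal Z}$. Let $\ell$ be the number of colours in $B$, which is 1 for quarks and 3 for leptons. We show in the appendix that $M(\Phi_0)$ is the identity on $M(\Phi_1)\psi^B_a$, and that
\begin{equation}\label{norms}
\|M(\Phi_1)\psi^B_2\|^2=\frac38,\qquad\|M(\Phi_1)\psi^B_4\|^2=\frac{3-\ell}8 .
\end{equation}
The diagonal elements of $E$ along the curve are consequently
$$E_{aa}=t^2\Big(\langle\psi^B_a,\Phi_2\psi^B_a\rangle-\|M(\Phi_1)\psi^B_a\|^2\Big)+O(t^3).$$
Since $E_{22}=0$ on ${\cal Z}$, equations (\ref{four}) and (\ref{norms}) give $E_{44}=\ell\,t^2/8+O(t^3)$.

Conjugate sectors have the same spectra, so this completes the proof.

\section{Masses and flavour mixing}

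We can now raise the scale of $\Phi_*$ and give the three generations their masses with a bounded isospin breaking term. As in \cite{RD2}, the mixing matrices are the matrix elements of $T_\pm$ between mass eigenstates.

\medskip\noindent{\bf Theorem 3.} {\em Prescribe three distinct masses for each of $U,D,N,L$, two unitary $3\times3$ matrices $V_{UD}$ and $V_{LN}$, a tolerance $\varepsilon>0$ and a scale $\mu$ above all twelve masses. With seven coordinates there is a vacuum with the following properties.}
\begin{itemize}
\item[(a)] {\em Three generations of quarks and leptons, all pure isodoublets with standard $Q$ and $F$, have exactly the prescribed masses.}
\item[(b)] {\em For suitable phases of the fields, their mixing matrices lie within $\varepsilon$ of $V_{UD}$ and $V_{LN}$.}
\item[(c)] {\em Apart from their antiparticles, every other fermion is heavier than $\mu$.}
\item[(d)] {\em The isospin breaking $v$ is at most a fixed multiple of the largest prescribed mass, independently of $\varepsilon$ and $\mu$.}
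\end{itemize}

\noindent{\em Proof.} Let $\hat m(U)$, and so on, be the diagonal matrices of prescribed masses. Put
$$m(U)=\hat m(U),\qquad m(D)=V_{UD}\,\hat m(D)\,V_{UD}^\dagger,$$
$$m(L)=\hat m(L),\qquad m(N)=V_{LN}\,\hat m(N)\,V_{LN}^\dagger .$$
Rephasing the first rows of $V_{UD}$ and $V_{LN}$ makes every entry $m_{13}$ real. For any four hermitian matrices with this property define
\begin{eqnarray}
\fl\delta\Phi(m)=4\sum_{U,D,N,L}S_B\Big[\sigma_{B^c}\big(m_{13}+m_{22}n_5+m_{11}n_6-m_{21}\bar\zeta_5\zeta^6-m_{12}\bar\zeta_6\zeta^5\big)\nonumber\\
+\,\sigma_B\big(m_{23}\bar\zeta_5\zeta^6+m_{32}\bar\zeta_6\zeta^5+m_{33}n_5n_6\big)\Big].\label{vev}
\end{eqnarray}
By (\ref{first}), its matrices on the four sets of modes $\psi^B_{1,2,3}$ are precisely $m(U)$, $m(D)$, $m(N)$ and $m(L)$. The vacuum we use is
\begin{equation}\label{final}
\Phi=\Lambda\Phi_*+\delta\Phi(m).
\end{equation}

Let $\Lambda\to\infty$ at fixed $\Phi_*$. By the lemma, all masses except those of the three generations grow linearly with $\Lambda$, which gives (c). By first order degenerate perturbation theory the remaining eigenvalues tend to those of $M(\delta\Phi)$ projected on the kernel of $M(\Phi_*)$. As $\Phi_*\to\Phi_0$ these projected matrices tend to the $m$. Both limits are uniform for $m$ in a small compact neighbourhood of the chosen values, and the eigenvectors converge too because the eigenvalues are simple.

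Since $P$ and $\omega$ commute with isospin, $T_+$ carries the $D$ and $L$ modes in (\ref{modes}) to the $U$ and $N$ modes with the same $a$, up to a sign independent of $a$. Thus (b) holds throughout a sufficiently small neighbourhood, provided we first take $\Phi_*$ close to $\Phi_0$ and then take $\Lambda$ large. The vacuum conserves $T_3$, and no polynomial has isospin above 1, so the light states are pure doublets. Only (\ref{vev}) breaks isospin, which gives (d).

It remains to make the masses exact. On hermitian matrices with real $m_{13}$, the map to the three eigenvalues has surjective differential wherever they are distinct. Otherwise some nonzero real combination of the spectral projectors of $m$ would be trace-orthogonal to all such matrices. It would then be proportional to the matrix $A$ whose only nonzero entries are $A_{13}=-A_{31}={\rm i}$. So $m$ would commute with $A$, whose eigenvalues are $0,\pm1$, and would be a real combination of $1$, $A$ and $A^2$. Reality of $m_{13}$ removes the term in $A$, leaving a degenerate matrix. This is a contradiction.

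We can therefore choose, inside our neighbourhood, a twelve-parameter family of $m$ labelled by its own eigenvalues $x$, which range over a closed ball centred on the prescribed masses $x_0$. Let $G(x)$ be the actual light eigenvalues of (\ref{final}). The map $G$ is continuous. For $\Phi_*$ close enough to $\Phi_0$ and $\Lambda$ large enough, $|G(x)-x|$ is everywhere less than the radius of the ball. Then $x\mapsto x_0+x-G(x)$ maps the ball into itself, and Brouwer's theorem supplies a fixed point. There $G(x)=x_0$, which proves (a).\medskip

Theorem 3 accommodates the observed masses and mixings but does not predict them. The hierarchy between light and heavy states is tuned, as is the smallness of the Dirac neutrino masses, and we have not derived the vacuum from a potential.

Chirality also remains an input, as it is in \cite{RD2}. If the weak bosons coupled only to the left-handed part of every state, the large masses would break the gauge symmetry. This can be avoided by assigning isospin $T$ to the left-handed fields and $T(1-\Pi)$ to the right-handed ones, where $\Pi$ projects on the kernel of $M(\Phi_*)$, with hypercharges fixed by $Q$. The mass term $\Lambda M(\Phi_*)$ is then gauge invariant. The chiral content is three standard generations, so the anomalies cancel. We have not constructed a scalar sector which realizes this assignment linearly.

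Our conclusions about the mass matrices are as follows.
\begin{itemize}
\item With five properties, every vacuum with light $u$ and $c$ quarks and three light neutrinos has a quark of charge $-4/3$ below about 2 GeV. Doubling the Higgs expectation values does not help.
\item With six, an exotic coloured fermion stays light unless isospin breaking is itself large.
\item With seven, one Higgs superfield and one Yukawa coupling can reproduce all twelve masses and both mixing matrices. The top and bottom quarks form an ordinary doublet.
\item Among extensions by singlet coordinates, seven is therefore the smallest number for which three doublet generations can remain light while all other fermions decouple at bounded isospin breaking.
\end{itemize}

\section*{Appendix - Normalized components and matrix elements}

For five coordinates the normalized states used in section 3 are, following \cite{RD2},
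$$N_1=\zeta^0(1-n_4e_3)/\sqrt2,\qquad N_2=\zeta^0(n_4-e_3)/\sqrt2,$$
$$N_3=\zeta^0(e_1-n_4e_2)/\sqrt6,\qquad N_4=\zeta^0(n_4e_1-e_2)/\sqrt6,$$
$$U_1=\zeta^0\zeta^2\zeta^3(1+n_1n_4)/\sqrt2,\qquad U_2=\zeta^0\zeta^2\zeta^3(n_1+n_4)/\sqrt2,$$
$$U_3=\bar\zeta_4\bar\zeta_1\zeta^0(1+n_2n_3)/\sqrt2,\qquad U_4=\bar\zeta_4\bar\zeta_1\zeta^0(n_2+n_3)/\sqrt2 .$$
The states $X_{3,4}$ are $U_{3,4}$ with the labels 0 and 4 exchanged. All these states are annihilated by $n_0$, so $b_k,d_k,h'$ drop out. The $X$ are also annihilated by the terms in $h$ and $h^*$. Each matrix element is now a count of monomials; for instance
$$\langle N_4,\Phi N_2\rangle=\langle n_4e_1,a_1e_1n_4\rangle/\sqrt{12}=\sqrt3a_1/2 .$$
Up to conjugation and the sign of $U_{3,4}$, the matrices of \cite{RD2} are recovered with $h={\cal H}$ and
$$(a_0,a_1,a_2,a_3)=({\cal M},\ {\cal C}/\sqrt3,\ {\cal G}/\sqrt3,\ -{\cal D}),$$
$$(c_0,c_1,c_2,c_3)=({\cal B},\ {\cal F}/\sqrt3,\ -{\cal E}/\sqrt3,\ -{\cal A}).$$

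To see that (\ref{bound}) is sharp, take $0<a_0<m_c$, $a_1=2(a_0+m_\nu)/\sqrt3$ and $a_2=-4a_0$. Then $M(X)$ is traceless and $m_X^2=a_0^2+a_1^2$. Require
$$2M(N)=(2a_0+m_\nu)\,zz^T-m_\nu\,ww^T,$$
where $z=(z_1,1,z_3,1)^T$ and $w=(0,1,0,-1)^T$. The entries 22, 24 and 44 already agree. The entries 23, 34, 33, 14, 12, 13 and 11 fix in turn $z_3,c_0,c_1,z_1,a_3,c_2$ and $c_3$. Three neutrino masses are then $0,0,m_\nu$. As $|h|\to\infty$ two eigenvalues of $M(U)$ tend to $a_0$, so the hypotheses of theorem 1 hold for large $|h|$. Letting $a_0\to m_c$ approaches equality.

Turning to seven coordinates, put $b_a=\bar\zeta_Bg_a$, so that
$$2\psi^B_a=b_a+\Delta b_a-\omega b_a-\Delta\omega b_a .$$
The products $\bar\zeta_5g_a$ are $n_5$, $\bar\zeta_5\zeta^6$, $n_5n_6$ and $\bar\zeta_5\bar\zeta_6$. Hence (\ref{dual}) gives $\Delta\omega b_a=\pm\zeta^{B^c}f_a$, with a sign independent of $a$ and
$$(f_1,f_2,f_3,f_4)=(n_6,\ -\bar\zeta_5\zeta^6,\ 1,\ -\bar\zeta_5\bar\zeta_6).$$
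By (\ref{parts}), multiplication by $n_C$ with $C\ne\emptyset$ can connect these four kinds of monomial in only two ways. It takes type $b$ to type $\Delta b$ when $C=B^c$, and type $\Delta\omega b$ to type $\omega b$ when $C=B$. Since $|B|$ is even, (\ref{form}) gives
$$\langle\psi^B_a,\delta\Phi\,\psi^B_{a'}\rangle=\frac S4\int\big(g_a^\dagger g_{a'}\,\chi_{B^c}+f_a^\dagger f_{a'}\,\chi_B\big),$$
where the integral is over the two new coordinates. For $a\le a'\le3$ the nonzero products are
$$g_1^\dagger g_1=n_5,\qquad g_1^\dagger g_2=\bar\zeta_5\zeta^6,\qquad g_1^\dagger g_3=n_5n_6,\qquad g_2^\dagger g_2=n_6,$$
$$f_1^\dagger f_3=n_6,\qquad f_2^\dagger f_2=-n_5n_6,\qquad f_2^\dagger f_3=-\bar\zeta_6\zeta^5,\qquad f_3^\dagger f_3=1 .$$
With $\bar\zeta_5\zeta^6\,\bar\zeta_6\zeta^5=-n_5n_6$ these yield (\ref{first}). For $a=4$ we have $S=-S_B$, $g_4^\dagger g_4=-n_6$ and $f_4^\dagger f_4=n_5n_6$, which yield (\ref{four}).

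Finally let $B$ belong to a doublet, so that $B$ and $B^c$ each contain one of the labels $0,4$. Multiplication by $e_1$ annihilates $\Delta b_a$ and $\omega b_a$. Thus
$$2\Phi_1\psi^B_a=\sum_{i\in B^c}\bar\zeta_B\,n_i\,\tau g_a\ \mp\ \sum_{i\in B}\zeta^{B^c}n_i\,\tau f_a ,$$
where $i$ runs over colours only. Every monomial here contains a colour pair $n_i$ and no weak pair, whereas its dual contains $n_0$ or $n_4$. Both are annihilated by $\omega$ and $\omega^\dagger$, so $M(\Phi_0)$ acts as the identity on $P\Phi_1\psi^B_a$. Also $\Phi_1\psi^B_a$ is orthogonal to its dual, so $P$ halves its squared norm:
$$\|M(\Phi_1)\psi^B_a\|^2=\frac18\Big[(3-\ell)\|\tau g_a\|^2+\ell\,\|\tau f_a\|^2\Big].$$
The products $\tau g_2=-\zeta^5n_6$, $\tau f_2=n_5n_6$, $\tau g_4=-\bar\zeta_5n_6$ and $\tau f_4=0$ now give (\ref{norms}).

\end{document}
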